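\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fL}{\mathfrak L}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\uN}{\underline N}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Prolongs in ranks $\geq4$]{Generalized prolongs in ranks $\geq 4$ and a new series of simple modular Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p\neq2$, the prolong of the non-positive part is determined for every finite dimensional Lie (super)algebra with indecomposable Cartan matrix of size $\geq4$ and every set of selected simple roots. This proves a conjecture of Bouarroudj, Grozman and Leites on $\mf{el}(5;5)$. It disproves their conjecture that higher ranks give nothing new: for $p=3$, the superalgebra $\fg(3,3)$ yields a series of simple Lie superalgebras whose even parts are Skryabin algebras. No computer is used.
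\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
The ground field $\K$ is algebraically closed of characteristic $p\neq2$, possibly $0$. Let $\fg(A)$ be a finite dimensional Lie algebra or superalgebra with indecomposable $n\times n$ Cartan matrix, where $n\geq4$. Let $\fg$ be its quotient by the center; $\fg'=[\fg,\fg]$ is simple. We regard the set of roots $\Delta$ as a subset of the free abelian group $Q$ on the simple roots $\alpha_1,\dots,\alpha_n$, and put $Q_+=\sum\Z_{\geq0}\alpha_i$. The maximal torus of $\fg$ is $\fh=\Hom(Q,\K)$.

By the classification \cite{K1,BGL2}, $\fg(A)$ belongs to the series $\mf{sl}$ or $\mf{osp}$ (Lie algebras included), or is one of $\mf f(4)$, $\mf e(6)$, $\mf e(7)$, $\mf e(8)$, or appears in the table below. For the roots, see \cite{CE,El,BLLS}. In the table $p=3$ unless indicated otherwise.
\begin{equation}\label{roots}\small
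\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}\hline
\fg(A)&\text{even roots}&\text{odd roots}\\\hline
\mf{ab}(3),\ p\neq3&B_3,\ \pm\delta&\frac12(\pm\e_1\pm\e_2\pm\e_3\pm\delta)\\
\fg(3,3)&B_3&\frac12(\pm\e_1\pm\e_2\pm\e_3\pm\delta)\\
\mf{el}(5;3)&B_4,\ \pm\delta&\frac12(\pm\e_1\pm\dots\pm\e_4\pm\delta)\\
\mf{el}(5;5),\ p=5&B_5&\frac12(\pm\e_1\pm\dots\pm\e_5)\\
\fg(6,6)&B_6&\frac12(\pm\e_1\pm\dots\pm\e_6)\\
\fg(4,6)&D_6&\text{the same, with evenly many minuses}\\
\fg(8,6)&E_7&\text{the 56 minuscule weights}\\
\fg(2,6)&A_5&\e_a+\e_b+\e_c,\text{ where }\sum\e_a=0\\
\fg(4,3)&C_3,\ \pm2\delta&\pm\delta,\ \ \sigma\pm\delta\ \ (\sigma\text{ short in }C_3)\\
\fg(8,3)&F_4,\ \pm2\delta&\pm\delta,\ \ \sigma\pm\delta\ \ (\sigma\text{ short in }F_4)\\
\fg(3,6)&C_4&\pm\e_a,\ \ \pm\e_a\pm\e_b\pm\e_c\\\hline
\end{array}
\end{equation}
For $\mf{sl}$, every base has the form $\alpha_i=\e_i-\e_{i+1}$. For $\mf{osp}$, call an index $a$ \emph{symplectic} if $2\e_a\in\Delta$, and \emph{orthogonal} otherwise. Every base has the form $\alpha_i=\e_i-\e_{i+1}$ for $i<n$, with $\alpha_n=\e_n$, $2\e_n$ or $\e_{n-1}+\e_n$. The two kinds of indices may come in any order.

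A \emph{grading} is a non-zero $r\in\{0,1\}^n$, viewed as the map $Q\to\Z$ with $\alpha_i\mapsto r_i$. Let $\Delta_k$ be the set of roots of degree $k$, and let $r^i$ be the \emph{simplest} grading that selects $\alpha_i$ only. The Cartan--Tanaka--Shchepochkina \emph{prolong} $P(r)$ is the largest transitive $\Z$-graded Lie superalgebra with non-positive part $\fg_-\oplus\fg_0$. It is $Q$-graded and contains $\fg$. For $p>0$ we put no bound on the shearing vector $\uN$. Prolongs with bounded $\uN$, partial prolongs, and the prolong of the non-positive part of $\fg'$ are subalgebras of $P(r)$.

\subsection{Prolongs: Conjectures and results}

\subsubsection{Yamaguchi's theorem}
For simple complex Lie algebras, $P(r)=\fg$ except for one grading each of the types $A$ and $C$, up to symmetry \cite{Y}. The proof uses Kostant's theorem, which is not available for superalgebras or for small $p$. Over $\mathbb C$, some super cases are known, see \cite{K2,CK,EKT} and \cite[\S6]{LS}. For Lie algebras with $p>3$, the closest result is the Recognition Theorem \cite{BGP}. For $p=3$, the Skryabin algebras \cite{Sk} were interpreted as prolongs in \cite{GL}.

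\subsubsection{Two conjectures}
Bouarroudj, Grozman and Leites \cite{BGL1} found by computer the prolongs for the simplest gradings in ranks $\leq3$, and discovered several simple Lie superalgebras among them. In higher ranks they showed that $P(r)=\fg$ for $\mf f(4)$, $\mf e(6)$, $\mf e(7)$, $\mf e(8)$ when $p=3$ and one end node is selected. They conjectured the same for the end nodes of one diagram of $\mf{el}(5;5)$. They also conjectured that other gradings and higher ranks produce no new simple algebras. We determine $P(r)$ in all cases with $n\geq4$.

\begin{Theorem}\label{T1}
Let $\fg(A)\neq\fg(3,3)$. Then $P(r)=\fg$ except, up to symmetries of the root system, in the following cases, where $*$ is $0$ or $1$. In these cases $P(r)\neq\fg$ is the indicated Lie superalgebra, suitably regraded.
$$\small
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|l|}\hline
\fg(A)&\text{base}&r&P(r)\\\hline
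\mf{sl}&\alpha_1\text{ even}&(1,0,0,\dots,0)&\mf{vect}\\
&\alpha_1\text{ odd}&(1,*,0,\dots,0)&\mf{vect}\\\hline
\mf{osp}&2\e_1\in\Delta,\ \alpha_1\text{ even}&(1,0,0,\dots,0)&\mf k\\
&2\e_1\in\Delta,\ \alpha_1\text{ odd}&(1,*,0,\dots,0)&\mf k\\\hline
\mf{osp}(6|2)&2\e_1\in\Delta&(1,*,1,0),\ (1,*,0,1)&\mf{kas}\\
&2\e_4\in\Delta&(0,*,1,*)&\mf{vle}(3|6)\\\hline
\fg(2,6)&\alpha_i=\e_i-\e_{i+1}\ (i\leq4),&(*,*,0,0,1)&\fL(5|0)\\
&\alpha_5=\e_3+\e_4+\e_5&&\\\hline
\end{array}
$$
\end{Theorem}

Here $\mf{vect}$ and $\mf k$ are the general and contact superalgebras. The superalgebras $\mf{kas}=E(1|6)$ and $\mf{vle}(3|6)=E(3|6)$ are those of \cite{Sh,CK}, and $\fL(5|0)$ is $\mf{kle}(5|10)=E(5|10)$ extended by the grading operator. All have divided power coefficients. In particular, $P(r)=\fg$ for \emph{every} diagram and \emph{every} grading of $\mf{el}(5;5)$, $\mf f(4)$, $\mf e(6)$, $\mf e(7)$, $\mf e(8)$.

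The Lie superalgebras $\fL(3;\uN|1)\subset\fL(3|1)$ in the next two theorems are defined in \S\ref{Sdesc}.

\begin{Theorem}\label{T2}
Let $p=3$, let $\uN\in\Z_{>0}^3$ and $M=3^{N_1+N_2+N_3}$. The third derived algebra $\mf{sy}(\uN)$ of $\fL(3;\uN|1)$ is simple, of superdimension $6M|6M-4$. Its even part is the Skryabin algebra $\mf{vect}(3;\uN)\oplus\Omega^1_{\Div}$.
\end{Theorem}

The smallest of these \emph{superSkryabin} algebras has superdimension $162|158$. We know of no previously described simple Lie superalgebra with such an even part, and this is the sense in which we call $\mf{sy}(\uN)$ new.

A grading of $\fg(3,3)$ is given by $(a_1,a_2,a_3;d)$, where $a_k=r(\e_k)$ and $d=r(\delta)$. By symmetry we may assume $a_1\geq a_2\geq a_3\geq0$ and $d\geq0$.

\begin{Theorem}\label{T3}
Let $\fg(A)=\fg(3,3)$. For the gradings
$$(1,1,1;1),\ (2,2,1;1),\ (3,2,2;1),\ (4,3,2;1),\ (2,2,2;4),$$
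we have $P(r)\simeq\fL(3|1)$. For the gradings
$$(2,2,2;0),\ (3,3,2;0),\ (4,3,3;0),\ (5,4,3;0),$$
$P(r)$ is a subalgebra of codimension $1$ in $\fL(3|1)$ containing all the $\mf{sy}(\uN)$. For every other grading, $P(r)=\fg$ if $d=0$, and $P(r)=\fg\oplus\K x_\delta$ if $d>0$, where $x_\delta$ is an outer derivation of $\fg'$ of weight $\delta$.
\end{Theorem}

Thus the second conjecture fails, already for the simplest grading $(1,1,1;1)$. For $n\geq4$, all complete prolongs not coming from $\fg(3,3)$ are known superalgebras.

\begin{Remark}
We do not treat $n\leq3$, and we do not list the partial prolongs inside the exceptional $P(r)$. The brackets of $\fL(3|1)$ are those of $E(5|10)$, see \cite{CK}, with two even indeterminates replaced by an odd one. This replacement was suggested by Kannan's semisimplification method \cite{Kan}, which Smet \cite{Sm} applied to the Frank algebras; our proofs do not use that method. The reduction of prolongs to first cohomology is classical, see \cite{Y}.
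\end{Remark}

\section{The superSkryabin algebras}\label{Sdesc}

\subsection{A description of $\fL(m|k)$}
In this section $p=3$, and $m|k$ is $5|0$ or $3|1$. Let $\cO=\cO(m;\uN|k)$ be the divided power superalgebra in $x_1,\dots,x_m$ and, if $k=1$, an odd $\xi$. Let $\Omega$ be the algebra of differential forms over $\cO$ \emph{modulo the ideal $(d\xi^3)$}. Since $p=3$, the operators $d$, $\iota_D$, $L_D$ preserve this ideal.

We have $\Omega^6=0$ and $\Omega^5=\cO\,\vol$, where $\vol=dx_1\cdots dx_5$ or $dx_1dx_2dx_3\,d\xi^2$. Define $\Div$ by $L_D\vol=\Div(D)\vol$. The map $D\mapsto\iota_D\vol$ identifies vector fields with $\Omega^4$. Let $Z^j$, $B^j$, $\Lambda^j$ denote the closed forms, the exact forms, and the forms with constant coefficients. Then $Z^4$ consists of the divergence-free fields. Set
$$\fL(m;\uN|k)=\{D\mid \Div D\in\K\}\oplus\Pi Z^2,$$
with the usual bracket of vector fields and
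\begin{equation}\label{br}
[D,\omega]=L_D\omega-\tfrac12\Div(D)\,\omega,\qquad \iota_{[\omega,\omega']}\vol=\omega\wedge\omega'.
\end{equation}
We write formulas for even $D,\omega$ with coefficients in an auxiliary supercommutative superalgebra; the Sign Rule gives the general case. For unbounded $\uN$ we write $\fL=\fL(m|k)$.

\begin{Lemma}
$\fL(m;\uN|k)$ is a Lie superalgebra.
\end{Lemma}

\begin{proof}
The first formula in \eqref{br} is a representation, since $\Div$ is a cocycle. It preserves $Z^2$, since $\Div D$ is constant. The second formula is equivariant, because $\iota_{[D,D']}\vol=(L_D-\Div D)\iota_{D'}\vol$.

It remains to show that $[D,\omega]=0$ for $D=[\omega,\omega]$. Polarization then gives the Jacobi identity for three forms, and the identity $[z,[z,z]]=0$ for odd $z$ follows too. As $[D,\omega]=d\iota_D\omega$, it suffices to show that $\iota_D\omega=0$.

Write $\omega=\sum t_j$, where each $t_j$ is a function times a monomial in the differentials. The $t_j$ commute and $t_j^2=0$. So, for any vector field $Y$,
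$$\iota_Y\omega\wedge\omega^2=2\,\iota_Y\sum_{j<l<s}t_jt_lt_s=0,$$
because $\Omega^6=0$. Applying $\iota_D$ to $\iota_Y\omega\wedge\vol=0$ gives $(\iota_D\iota_Y\omega)\vol=\iota_Y\omega\wedge\omega^2=0$. Hence $\iota_D\omega=0$.
\end{proof}

Give degree $2j-2$ to the fields, and degree $2j-1$ to the 2-forms, with coefficients of degree $j$. Let $V$ be the span of the partial derivatives. Then
$$\fL_{-2}=V,\qquad\fL_{-1}=\Pi\Lambda^2,\qquad\fL_0=\mf{gl}(V).$$
The monomials in $\Lambda^2$ have distinct multidegrees and are carried into one another by root vectors of $\mf{gl}(V)$. So $\Lambda^2$ is irreducible, and so is $\Lambda^3$, which the product pairs perfectly with $\Lambda^2$.

\begin{Proposition}\label{Lprol}
$\fL$ is the prolong of its non-positive part.
\end{Proposition}

\begin{proof}
Clearly $\fL$ is transitive, so it lies in the prolong $P$. No non-zero element of $P_0$ commutes with $V$. Since $[V,\fL_{-1}]=0$, induction and transitivity give the same for all $P_j$ with $j\geq0$.

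Suppose $P_l=\fL_l$ for $l<j$, and let $v\in P_j$. By the Poincar\'e lemma for divided powers, there is a homogeneous field or 2-form $w$ with $[\partial,v]=L_\partial w$ for all $\partial\in V$. It suffices to show that $w\in\fL$.

Let $j=1$ and $\eta=dx_1dx_2$. Comparing brackets with $V$, we see that $[\eta,v]$ is the linear field $D$ with $\iota_D\vol=\eta\wedge w$. This field does not involve $\partial_1,\partial_2$, so $L_D\eta=0$. Since $[\eta,\eta]=0$, we have $0=[D,\eta]=-\frac12\Div(D)\eta$. That is, $\eta\wedge dw=0$. So the forms $dw$, for $v\in P_1$, make up a proper submodule of $\Lambda^3$, and hence vanish.

Let $j=2$. For $\eta\in\Lambda^2$, comparing brackets with $V$ gives $[v,\eta]=L_w\eta-\frac12\Div(w)\eta$. This form is closed, so $d(\Div w)\wedge\eta=0$ for all $\eta$. Hence $\Div w=0$.

Let $j\geq3$. Then $dw$, or $\Div w$, has coefficients of positive degree whose partial derivatives all vanish. So it is zero.
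\end{proof}

\begin{Proposition}\label{emb}
The non-positive part of $\fL(5|0)$ is that of $\fg$ for $\fg(2,6)$ and $r(\e_1)=\dots=r(\e_5)=\frac13$. The non-positive part of $\fL(3|1)$ is that of $\fg$ for $\fg(3,3)$ and $r=(1,1,1;1)$.
\end{Proposition}

\begin{proof}
Let $E$ be the Euler field. For $\theta\in\Lambda^3$ we have $d\iota_E\theta=3\theta=0$. So $T=\iota_E\Lambda^3$ is a submodule of $\fL_1$, dual to $\fL_{-1}$. Let $G$ be the subalgebra generated by $\fL_{\leq0}$ and $T$.

Grade $\fL$ by multidegree, subtracting half the multidegree of $\vol$ from that of each 2-form. Choose Chevalley generators of $\mf{gl}(V)$ for which $f_0=dx_1dx_2$ is a highest weight vector. Let $e_0=\iota_E\theta$, where $\theta$ is the monomial with $f_0\wedge\theta=\vol$. Then $e_0$ is a lowest weight vector of $T$, and $[f_0,e_0]\neq0$ is the Euler field in the indeterminates other than $x_1,x_2$. Together with the diagonal torus, all these elements generate $G$ and satisfy the Chevalley relations for some matrix $A'$. The weight lattice becomes $\Z[\frac12]^{m+k}$ once $2$ is inverted, so the torus is its full dual over $\K$.

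By transitivity, a non-zero graded ideal of $G$ contains $V$. It then contains $[V,T]=\fL_{-1}$ and $[f_0,e_0]$, so it meets the torus. Hence $G$ is $\fg(A')$ modulo its center, and $A'$ is indecomposable. By the Chevalley involution, $G$ is finite dimensional, and its roots are the non-zero weights of $\fL_{\leq0}$ and their negatives.

For $5|0$, assign to $x_a$ the weight $\e_a-\e_6$. Then $dx_adx_b$ has weight $\e_a+\e_b+\e_6$, and we obtain the roots of $\fg(2,6)$. For $3|1$, assign to $x_a$ the weight $\e_b+\e_c$, where $\{a,b,c\}=\{1,2,3\}$, and to $\xi$ the weight $\frac12(\e_1+\e_2+\e_3+\delta)$. Then $dx_adx_b$, $dx_ad\xi$, $d\xi^2$ have weights
$$\tfrac12(-\e_a-\e_b+\e_c-\delta),\qquad-\e_a,\qquad\tfrac12(-\e_1-\e_2-\e_3+\delta),$$
and we obtain the roots of $\fg(3,3)$. In both cases the classification identifies $G$, and the grading is the stated one.
\end{proof}

Note that $\xi\,d\xi^2$ is closed, and spans the subspace of weight $\delta$ in $\fL(3|1)$.

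\subsection{A description of $\mf{sy}(\uN)$: proof of Theorem \ref{T2}}
Let $\mf s=B^4\oplus\Pi B^2$. A product of a closed form and an exact form is exact, and so is $L_D$ of a closed form. Hence $\mf s$ is a subalgebra, and the first three derived algebras of $\fL(3;\uN|1)$ lie in $Z^4\oplus\Pi Z^2$, $Z^4\oplus\Pi B^2$ and $\mf s$, respectively. So $\mf{sy}(\uN)=\mf s$ once $\mf s$ is shown to be simple.

\emph{Dimension.} By the K\"unneth formula, the cohomology of $\Omega$ is the exterior algebra on the three forms $x_a^{(3^{N_a}-1)}dx_a$, tensored with the span of $1$ and $\xi\,d\xi^2$. Thus $H^0$, $H^1$, $H^4$, $H^5$ have superdimensions $1|0$, $3|0$, $0|3$, $0|1$. The spaces $\Omega^0,\Omega^5$ have superdimension $M|M$, and $\Omega^1,\Omega^4$ have superdimension $4M|4M$. It follows that $B^2$ has superdimension $3M-2|3M$, and $B^4$ has superdimension $3M|3M-2$.

\emph{Simplicity.} The superalgebra $\mf s$ contains $V$, $\Lambda^2$ and $\mf{sl}(V)$. Let $I\neq0$ be an ideal. Differentiating, we find a non-zero element of $I$ in $V\oplus\Lambda^2$. Bracketing with $\Lambda^2$ if necessary, we get $I\cap V\neq0$, and so $V\subset I$.

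Now $\mf s$ is spanned by the forms $d(f\theta)$, where $f\in\cO$ and $\theta\in\Lambda^1\cup\Lambda^3$ are monomials. Unless $f$ is the top monomial, it is a partial derivative, and $d(f\theta)\in[V,\mf s]\subset I$. In particular $\mf{sl}(V)\subset I$.

The top monomial has multidegree $-(1,1,1,2)$ modulo $3$, so the torus of $\mf{sl}(V)$ annihilates it. The multidegree of $\theta$ is non-zero modulo $3$ and has a zero coordinate, so it is not a multiple of $(1,1,1,2)$. Thus each remaining $d(f\theta)$ is an eigenvector, with non-zero eigenvalue, of an element of $I$. Hence $I=\mf s$.

\emph{The even part.} It consists of the fields $u+\Div(u)\,\xi\partial_\xi$ with $u\in\mf{vect}(3;\uN)$, and the forms $d(\xi\theta)$, where $\theta$ is a 1-form in the $x_a$. The field $u$ acts by $\theta\mapsto L_u\theta+\Div(u)\theta$. Up to a non-zero constant, the bracket of $\theta$ and $\theta'$ is the field $u$ with $\iota_u(dx_1dx_2dx_3)=\theta\wedge\theta'$. This is the algebra $Y$ of \cite{Sk}, denoted $\mf{my}(6;\uN)$ in \cite{GL}. \qed

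\section{Roots and cocycles}

\subsection{Facts about roots}
Let $e_\alpha\in\fg_\alpha$ and $f_\alpha\in\fg_{-\alpha}$ be root vectors for $\alpha>0$, and write $e_i,f_i$ when $\alpha=\alpha_i$. Let $\fn$ be the span of all the $f_\alpha$. We use the following standard facts, see \cite{BGL2} and \cite[\S2]{APS}.

\begin{itemize}
\item Root spaces are one-dimensional, and $[\fg_\alpha,\fg_\beta]\neq0$ whenever $\alpha,\beta,\alpha+\beta\in\Delta$. Every generic linear function on $Q\otimes\mathbb R$ defines a base with its own Chevalley generators.
\item There is a symmetric $\K$-valued form on $Q$ with $[\fg_\alpha,\fg_{-\alpha}]=\K h_\alpha$, where $h_\alpha=\langle\alpha,\cdot\rangle$. A root is \emph{isotropic}, i.e., $\langle\alpha,\alpha\rangle=0$, exactly when $\alpha$ is odd and $2\alpha\notin\Delta$.
\item The form is non-degenerate except for some members of the series $\mf{sl}$ and, if $p=3$, for $\mf e(6)$, $\fg(2,6)$, $\fg(3,3)$. For the two series, the $\e_a$ are orthogonal and $\langle\e_a,\e_a\rangle=\pm1$. For $\fg(2,6)$ and $\fg(3,3)$ the form is the standard one on the even roots. For $\fg(3,3)$ its radical is $\K\delta$.
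\item By inspection, the $\alpha$-string through a root not proportional to $\alpha$ has at most three elements.
\end{itemize}

An $\fn$-invariant weight vector of $\fg$ has weight $-\theta$ with $\theta>0$. The ideal it generates contains every $f_i$, so $\theta$ involves every simple root. Hence
\begin{equation}\label{inv}
\text{the $\fn$-invariants of $\fg$ have negative degree for every }r.
\end{equation}

\begin{Lemma}\label{cor}
Each $h_\alpha$ is non-zero. If $h_\alpha$ and $h_\gamma$ are proportional, then either $\alpha$ and $\gamma$ are proportional in $Q$, or $\fg(A)=\fg(3,3)$ and $\alpha,\gamma$ are odd roots whose $\e$-parts agree up to sign.
\end{Lemma}

\begin{proof}
For $\mf{sl}$, a non-zero vector of the radical involves all $n+1\geq5$ coordinates, while two roots involve at most four. For $\mf e(6)$ with $p=3$, and for $\fg(8,6)$, proportionality means that $\alpha\pm\gamma$ lies in three times the weight lattice. Non-zero vectors of that lattice have squared length $\geq12$, whereas $|\alpha\pm\gamma|^2\leq8$. For $\fg(2,6)$, a root is determined up to sign by the partition of $\{1,\dots,6\}$ according to its coordinates modulo $3$.

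In the other cases the form is non-degenerate, or has radical $\K\delta$. There are coordinates on $Q[\frac12]$ in which every root is a power of $2$ times a vector with entries $0,\pm1$. (Embed $E_6$ and $E_7$ in $E_8$, and take $\pm\e_a\pm\e_b$ as the short roots of $F_4$.) Two such vectors are proportional modulo $p$ only if they agree up to sign. The same descriptions show that $h_\alpha\neq0$.
\end{proof}

Put $O(\alpha)=\{\rho\in\Delta\mid\alpha\pm\rho\notin\Delta\cup\{0\}\}$. For exceptional $\fg$ we also use the Euclidean form $(\cdot,\cdot)$ in which the long roots of each component of the even root system have squared length $2$. For $\fg(3,3)$ put $(\delta,\delta)=2$. If $(\alpha,\rho)=0$ and $|\alpha|^2+|\rho|^2>2$, then $\rho\in O(\alpha)$. The next table gives, for every root $\alpha$ up to symmetry, the system $R$ of even roots $\rho$ with this property. In some rows it also gives one such odd root $\sigma$.
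\begin{equation}\label{orth}\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|l|}\hline
\fg(A)&\alpha&R&\sigma\\\hline
\mf e(6);\ \mf e(7);\ \mf e(8)&\text{any}&A_5;\ D_6;\ E_7&\\
\mf f(4)&\text{long; short}&C_3;\ A_3&\\
\fg(8,6)&\text{even; odd}&D_6;\ E_6&\\
\mf{ab}(3);\ \mf{el}(5;3)&\delta&B_3;\ B_4&\\
\mf{ab}(3);\ \fg(3,3);\ \mf{el}(5;3)&\e_1+\e_2&A_1^3;\ A_1^2;\ B_2A_1^2&\frac12(\e_1-\e_2+\cdots)\\
\mf{el}(5;5);\ \fg(6,6);\ \fg(4,6)&\e_1+\e_2&B_3A_1;\ B_4A_1;\ D_4A_1&\frac12(\e_1-\e_2\pm\cdots)\\
\mf{el}(5;5);\ \fg(6,6);\ \fg(4,6)&\text{odd}&A_4;\ A_5;\ A_5&\\
\mf{el}(5;3)&\frac12(\sum\e_a+\delta)&A_3&\alpha-\e_4-\delta\\
\fg(2,6)&\e_1-\e_2&A_3&\e_1+\e_2+\e_3\\
\fg(4,3);\ \fg(8,3)&2\delta&C_3;\ F_4&\\
\fg(4,3);\ \fg(8,3)&\text{other long}&C_2A_1;\ C_3A_1&\sigma'+\delta,\ \sigma'\perp\alpha\\
\fg(4,3)&\e_1+\e_2+\delta&A_1^2&\e_1+\e_3-\delta\\
\fg(8,3)&\sigma'+\delta&B_3&\sigma''+\delta,\ (\sigma',\sigma'')=-\frac12\\
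\fg(3,6)&2\e_1&C_3&\\
\fg(3,6)&\e_1+\e_2+\e_3&A_2A_1&\e_1-\e_2+\e_4\\\hline\hline
\fg(2,6)&\text{odd}&A_2^2&\\
\mf{ab}(3);\ \fg(3,3)&\text{odd}&A_2&\\
\mf{ab}(3);\ \fg(3,3);\ \mf{el}(5;3)&\e_1&A_1^3;\ A_1^2;\ D_3A_1&\\
\mf{el}(5;5);\ \fg(6,6)&\e_1&D_4;\ D_5&\\
\fg(4,3)&\e_1+\e_2;\ \delta&A_1^2;\ A_1^3&\e_1-\e_2+\delta;\ \text{none}\\
\fg(8,3)&\text{short even};\ \delta&A_3A_1;\ D_4&\\
\fg(3,6)&\e_1+\e_2;\ \e_1&A_1^2;\ A_1^3&\e_1-\e_2+\e_3;\ \text{none}\\\hline
\end{array}
\end{equation}
In each row, $R$ and $\sigma$ span a hyperplane in $Q\otimes\K$, with two exceptions. For the odd roots of $\mf{ab}(3)$ and $\fg(3,3)$, one must add $\alpha$ to get a hyperplane. For the root $\e_1$ of $\fg(3,3)$, the span has codimension $2$.

\begin{Lemma}\label{span}
If $\alpha\in\Delta_1$ is in the upper part of \eqref{orth}, then the roots of non-zero degree in $O(\alpha)$ span a hyperplane in $Q\otimes\K$.
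\end{Lemma}

\begin{proof}
In each row some root $\rho$ has $0<(\alpha,\rho)<(\alpha,\alpha)$. So $r\neq(\alpha,\cdot)/(\alpha,\alpha)$, that is, $r$ does not vanish on $\alpha^\perp$. An irreducible root system on which $r\neq0$ is generated by its roots of non-zero degree. This settles the rows without $\sigma$.

In the other rows, $\sigma$ is not orthogonal to any component of $R$. So its orbit under the Weyl group $W(R)$ spans $\alpha^\perp$, and contains a root $\tau$ of non-zero degree. Let $R'$ be a component on which $r=0$. The $W(R')$-conjugates of $\tau$ lie in $O(\alpha)$ and have the same degree as $\tau$. Their differences include $j\rho$ for some $j\in\{1,2\}$ and all $\rho$ in a $W(R')$-orbit of roots. Such an orbit generates a sublattice of $2$-power index in $\Z R'$. Thus the span in question contains $R$ and $\tau$, and hence $\sigma$.
\end{proof}

\subsection{Prolongs and first cohomology}
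Let $\Lambda$ be the set of weights $\mu\notin-Q_+$ of $H^1(\fn;\fg)$, and put $\Lambda(r)=\{\mu\in\Lambda\mid r(\mu)>0\}$.

\begin{Lemma}\label{crit}
\textup{a)} $\Lambda(r)$ is the set of weights of the $\fn$-invariants of $P(r)/\fg$. In particular, $P(r)=\fg$ if and only if $\Lambda(r)=\emptyset$.

\textup{b)} Let $\fg\subset L\subset P(r)$ be a $Q$-graded subalgebra. If a grading $r'$ is positive on the weights of the $\fn$-invariants of $L/\fg$, then $L\subset P(r')$. In particular, $\Lambda(r)=\Lambda(r')$ implies $P(r)=P(r')$.
\end{Lemma}

\begin{proof}
a) If $v\notin\fg$ and $[\fn,v]\subset\fg$, then $c(y)=[y,v]$ is a cocycle, non-trivial by transitivity. Conversely, a cocycle $c$ of positive degree agrees on $\fg_-$ with $[\cdot,v]$ for some $v\in P(r)$. For $y\in\fn\cap\fg_0$, the element $c(y)-[y,v]$ has positive degree and commutes with $\fg_-$, so it is zero. If $c$ is non-trivial, then $v\notin\fg$. Finally, $\fn$ acts locally nilpotently on $P(r)$, so every non-zero graded subquotient has invariants.

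b) Every weight of $L/\fg$ lies in $\mu+Q_+$ for the weight $\mu$ of some invariant. So $L$ and $\fg$ have the same non-positive part for $r'$. The elements of $L$ of a fixed $r'$-degree $\geq0$ that commute with the $r'$-negative part form an $\fn$-module. An invariant of this module lies in $\fg$, by transitivity of $P(r)$, and is zero by \eqref{inv}. So $L$ is transitive for $r'$ and embeds in $P(r')$. An embedding identical on $\fg$ is unique, which gives the last claim.
\end{proof}

For a weight vector $v\in P(r)$ of weight $\mu$, write $c(y)=[y,v]$. For positive roots $\rho,\tau$ we have
\begin{equation}\label{I1}
c([f_\rho,f_\tau])=[f_\rho,c(f_\tau)]\pm[f_\tau,c(f_\rho)].
\end{equation}
If $\rho$ is even, $\tau+2\rho\notin\Delta$ and $c(f_\tau)=0$, then applying $(\ad f_\rho)^2f_\tau=0$ to $v$ gives
\begin{equation}\label{I2}
2[f_\rho,[f_\tau,c(f_\rho)]]=[f_\tau,[f_\rho,c(f_\rho)]].
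\end{equation}
Suppose $c(\fn)\subset\fg$ and $c(\fg_{-\mu})=0$. If $\mu=\rho+\tau$ with $\rho\neq\tau$, then \eqref{I1} gives
\begin{equation}\label{I3}
c(f_\rho)\neq0\ \Longrightarrow\ h_\tau\in\K h_\rho.
\end{equation}

\begin{Proposition}\label{pos}
Let $c$ be a non-trivial cocycle of weight $\mu\in Q_+\setminus\{0\}$. Then $\fg(A)=\fg(3,3)$. Moreover, $c(f_i)\neq0$ for some odd $\alpha_i$, and $\mu$ is either $\pm\delta$ or twice the $\e$-part of $\alpha_i$.
\end{Proposition}

\begin{proof}
\emph{Step 1: if $\mu\in\Delta$, then $h=c(f_\mu)$ lies in $\K h_\mu$.} By \eqref{I1}, $h$ is annihilated by $O(\mu)$, and by $\mu$ if $\mu$ is isotropic. The same holds for $h_\mu$. These roots span a hyperplane, by \eqref{orth} for exceptional $\fg$ and by a look at the coordinates for the series. The exceptions, in which they span a subspace of codimension $2$, are:
\begin{itemize}
\item $\mu=\e_a-\e_b$ is even, for $\mf{sl}$;
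\item $\mu=\e_a-\e_b$, up to signs of the $\e$'s, with $a,b$ symplectic, for $\mf{osp}$;
\item $\mu=\e_1$, up to symmetry, for $\fg(3,3)$.
\end{itemize}
Take $\rho=\e_b-\e_c$ with $c\neq a,b$ in the first two cases, and $\rho=\frac12(-\e_1+\e_2+\e_3+\delta)$ in the third. The roots in the plane of $\mu$ and $\rho$ are $\pm\mu$, $\pm\rho$, $\pm(\rho+\mu)$.

If $\rho$ or $-\rho-\mu$ is positive, take it as $\tau$ in \eqref{I2}, applied to the even root $\mu$. This gives $(2\rho+\mu)(h)=0$, and $2\rho+\mu$ is not in the span of $O(\mu)$. Otherwise $\mu$ is the sum of the positive roots $-\rho$ and $\rho+\mu$, and \eqref{I1} gives $h\in\K h_\mu+\K h_\rho$. Some root of $O(\mu)$ does not annihilate $h_\rho$. Either way $h\in\K h_\mu$.

\emph{Step 2.} Subtracting a coboundary, we may assume that $c(\fg_{-\mu})=0$. Choose $i$ with $c(f_i)\neq0$. Then $\mu-\alpha_i$ is a positive root. By \eqref{I3} and Lemma \ref{cor}, either the proposition holds (and then $\mu\notin\Delta$, so nothing was subtracted), or $\mu-\alpha_i\in\{\alpha_i,2\alpha_i\}$.

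We exclude the latter. Write $e=e_i$, $f=f_i$, $h=[e,f]$. Let $j$ be adjacent to $i$, put $y_l=(\ad f)^lf_j$, and let $[h,y_0]=\lambda y_0$. Then $\lambda\neq0$ and $y_3=0$. For weight reasons, $c(y_l)=0$ whenever $l\alpha_i$ is a smaller multiple of $\alpha_i$ than $\mu$.

If $\alpha_i$ is odd and $c(f)=e$, then $c([f,f])=2h\neq0$, although $c(\fg_{-\mu})=0$.

If $\alpha_i$ is even and $c(f)=e$, normalize $\alpha_i(h)=2$. Then $c(y_2)=\lambda y_0$ and $c(y_3)=(3\lambda-2)y_1$. Thus $y_2\neq0$, and $0=[e,y_3]=3(\lambda-2)y_2$ gives $3\lambda=6$. So $c(y_3)=4y_1\neq0$, which is absurd.

If $\alpha_i$ is odd and $c(f)=[e,e]$, normalize $\alpha_i(h)=1$. Then $[e,y_1]=\lambda y_0$ and $[e,y_2]=-y_1$. So $c(y_3)=\pm[[e,e],y_2]=\mp2\lambda y_0\neq0$, which is again absurd.
\end{proof}

Call $\mu\in\Lambda$ \emph{mixed} if $\mu\notin Q_+$. If $c$ has mixed weight and $c(f_i)\neq0$, then $\mu=\alpha_i-\beta$, where $\beta$ is a positive root not involving $\alpha_i$. We may assume $c(f_i)=f_\beta$. For weight reasons $c(f_j)=0$ for $j\neq i$. Note that $r(\mu)>0$ if and only if $r_i=1$ and $r(\beta)=0$.

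\begin{Lemma}\label{mix}
A mixed weight $\alpha_i-\beta$ has the following properties.
\begin{enumerate}
\item[(M1)] $h_\beta$ is annihilated by every $\rho\in O(\alpha_i)$ with $r^i(\rho)\neq0$, and by $\alpha_i$ if $\alpha_i$ is isotropic.
\item[(M2)] If $\rho>0$ and $\rho+\beta$ are roots, then $\rho+\alpha_i$ or $\rho+\beta-\alpha_i$ is a root.
\item[(M3)] Let $\alpha_i$ be even and $\alpha_i+\beta\notin\Delta$. If $\tau>0$, $\tau+\beta$ and $\tau+\beta+\alpha_i$ are roots, then $\tau+2\alpha_i$ or $\tau+\beta-\alpha_i$ is a root.
\item[(M4)] If $j\neq i$ and $(\ad f_j)^lf_i=0$, then $(\ad f_j)^lf_\beta=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Properties (M2) and (M4) follow from \eqref{I1}, and (M3) from \eqref{I2}. For (M1), write $c=[\cdot,v]$ with $v\in P(r^i)_1$, and put $w=[e_\beta,v]$. Then $w$ has weight $\alpha_i$, and $[f_i,w]$ is a non-zero multiple of $h_\beta$. If $\rho\in O(\alpha_i)$ has positive degree, then $[f_\rho,w]$ has degree $\leq0$, so it lies in $\fg_{\alpha_i-\rho}=0$. Now apply $[f_\rho,f_i]=0$ to $w$. If $\alpha_i$ is isotropic, apply $[f_i,f_i]=0$ to $w$.
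\end{proof}

\begin{Lemma}\label{base}
Let $r$ be a simplest grading, and let $\alpha$ be a longest root in $\Delta_1$ for some Euclidean form. Then there is a base in which $\alpha$ is simple and $r$ selects only $\alpha$.
\end{Lemma}

\begin{proof}
Take the base defined by a generic small perturbation of $r-\epsilon(\alpha,\cdot)$, where $\epsilon>0$ is small. Then $\alpha$ is the lowest root of positive degree, so it is simple. The other simple roots have degree $0$, because $\Delta_0$ has rank $n-1$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

By Proposition \ref{pos}, every element of $\Lambda$ is a mixed weight $\alpha_i-\beta$.

\subsection{The series $\mf{sl}$}
By symmetry, let $\beta=\e_a-\e_b$ with $i<a<b$. Apply (M2) three times. The root $\rho=\e_1-\e_a$ shows that $i=1$. The root $\e_b-\e_{n+1}$ shows that $b=n+1$. The root $\e_3-\e_a$ shows that $a\leq3$. If $\alpha_1$ is odd, (M1) excludes $a=2$. If $\alpha_1$ is even, (M3) with $\tau=\alpha_2$ excludes $a=3$.

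So there is one candidate with $i=1$, and its mirror image with $i=n$. Both occur, since $P(r^1)$ and $P(r^n)$ are of type $\mf{vect}$ and differ from $\fg$. No grading is positive on both. Lemma \ref{crit} gives the first two rows of the theorem.

\subsection{The series $\mf{osp}$}
\emph{The case $\alpha_i=\e_n$ or $2\e_n$.} By (M1), $h_\beta$ is annihilated by all $\e_a+\e_b$ with $a<b<n$. Since $n\geq4$, it is annihilated by all $\e_a$ with $a<n$. This is impossible for $\beta=\e_c-\e_d$.

\emph{The case $\alpha_n=\e_{n-1}+\e_n$ and $i\geq n-1$.} By symmetry let $i=n$. If some index $a$ is symplectic, apply Lemma \ref{base} to $2\e_a\in\Delta_1$. The previous case then gives $P(r^n)=\fg$. If all indices are orthogonal, (M1) leaves only $\beta=\alpha_{n-1}$ and, for $n=4$, $\beta=\alpha_1$. Both are excluded by (M3) with $\tau=\alpha_{n-2}$.

\emph{The remaining cases with $i\geq2$.} Here $r^i(\e_a)$ is $1$ for $a\leq i$ and $0$ for $a>i$. The roots of non-zero degree that involve neither $\e_i$ nor $\e_{i+1}$ lie in $O(\alpha_i)$. They span all the other $\e_a$, unless
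\begin{equation}\label{exc}
n=4,\quad i=3,\quad\alpha_4=2\e_4,\quad\text{and the indices $1,2$ are orthogonal.}
\end{equation}
By (M1), either $\beta\in\{\e_{i+1},2\e_{i+1}\}$, or \eqref{exc} holds and $\beta=\alpha_1$. The first option contradicts (M2) with $\rho=\e_1-\e_{i+1}$. In the second, if the index $3$ is symplectic, then (M3) fails for $\tau=\e_2+\e_4$. This leaves only $\mf{osp}(6|2)$ with $2\e_4\in\Delta$ and $\mu=\alpha_3-\alpha_1$.

For this base and $r^3$, we have $\fg_0=\mf{gl}(U)\oplus\mf{sl}(W)$, $\fg_{-1}=U\otimes W$ and $\fg_{-2}=\bigwedge^2U$, where $\dim U=3$ and $\dim W=2$. This is the non-positive part of $\mf{vle}(3|6)$. By \cite{CK}, that superalgebra is
$$\cO(3)\otimes(\fg_{-2}\oplus\fg_{-1}\oplus\mf{sl}(W)),$$
with $\fg_{-2}$ acting by partial derivatives. Its brackets are bidifferential operators defined over $\Z[\frac12]$, so it has a divided power form over $\K$.

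Let $v\in P(r^3)_1$ commute with $\fg_{-2}$. Then $c(\fg_{-1})\subset\mf{sl}(W)$, and \eqref{I1} gives
$$u\otimes c(u'\otimes w')w+u'\otimes c(u\otimes w)w'=0.$$
Taking $u,u'$ independent, we get $v=0$. Now induction and the Poincar\'e lemma, as in Proposition \ref{Lprol}, give $P(r^3)=\mf{vle}(3|6)$. So $\alpha_3-\alpha_1\in\Lambda$, and Lemma \ref{crit} gives the corresponding row.

\emph{The case $i=1$, with the index $1$ orthogonal.} Here $\fg_-=\fg_{-1}$ carries a non-degenerate supersymmetric form, and $c(\fg_{-1})\subset\mf{osp}(\fg_{-1})$. The trilinear form $(c(u)w,z)$ is supersymmetric in $u,w$ and super-antisymmetric in $w,z$. Hence it is zero, and $c=0$.

\emph{The case $i=1$, with the index $1$ symplectic.} Here $P(r^1)=\mf k\neq\fg$, so $\Lambda\neq\emptyset$. By (M4), $\beta+\alpha_j\notin\Delta$ for $j\geq3$. So $\beta$ is $2\e_2$, or $\e_2+\e_3$, or the highest root of a component of the subsystem with base $\alpha_3,\dots,\alpha_n$.

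If $\alpha_1$ is even, (M3) with $\tau=\alpha_2$ excludes the last option. So $\beta$ involves all of $\alpha_2,\dots,\alpha_n$. If $\alpha_1$ is odd, then $2\e_2\notin\Delta$, and (M1) excludes $\e_2+\e_3$. So $\beta$ involves exactly $\alpha_3,\dots,\alpha_n$, unless that subsystem is reducible. Lemma \ref{crit} gives the rows with $\mf k$.

The subsystem is reducible only for $\mf{osp}(6|2)$. In that case $\mf k_1=\fg_1\oplus M_3\oplus M_4$, where $M_3,M_4$ are the two irreducible summands of the exterior cube of the 6-dimensional module. The lowest weight of $M_j$ is $\alpha_1-\alpha_j$. If $r$ is positive on both of these weights, then $P(r)=\mf k$.

Suppose $r$ is positive only on $\alpha_1-\alpha_j$. By Lemma \ref{crit}, $P(r)\subset\mf k$, and $P(r)\cap\mf k_1\subset\fg_1\oplus M_j$. So $P(r)$ lies in the partial prolong of $\fg_1\oplus M_j$, which is $\mf{kas}$ by definition. The invariants of $\mf{kas}/\fg$ have weight $\alpha_1-\alpha_j$, so Lemma \ref{crit}\,b) gives the opposite inclusion.

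\subsection{The spinor grading}
For $\mf{ab}(3)$ and $\fg(3,3)$, abbreviate an odd root to its four signs. For example, $({-}{-}{-}{+})=\frac12(-\e_1-\e_2-\e_3+\delta)$.

\begin{Lemma}\label{spin}
For the base $\e_1-\e_2$, $\e_2-\e_3$, $\e_3$, $\alpha_4=({-}{-}{-}{+})$ of $\mf{ab}(3)$ or $\fg(3,3)$, there is no mixed weight $\alpha_4-\beta$.
\end{Lemma}

\begin{proof}
By (M4) with $j=1,2$, the root $\beta$ is $\e_1-\e_3$, $\e_1$ or $\e_1+\e_2$. The first is excluded by (M4) with $j=3$ and $l=2$. The other two are excluded by (M2) with $\rho=({+}{+}{+}{+})-\beta$.
\end{proof}

\subsection{The exceptional algebras}
Suppose that $\alpha_i-\beta\in\Lambda$, and put $r=r^i$, so that $P(r)\neq\fg$. Let $\alpha$ be a longest root in $\Delta_1$. By Lemmas \ref{base} and \ref{crit}, there is a mixed weight $\alpha-\beta'$ for another base. If the roots named in (M1) span a hyperplane, then $h_{\beta'}\in\K h_\alpha$, contrary to Lemma \ref{cor}. So, by Lemma \ref{span}, $\alpha$ lies in the lower part of \eqref{orth}. This settles the Lie algebras.

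Since $\fg_0$ acts faithfully on $\fg_{-1}$, every root of degree $0$ is a difference of two roots of degree $1$. So $\Delta_1$ generates $Q$, and in particular contains an odd root. Hence either $\alpha$ is an odd root of $\mf{ab}(3)$ or $\fg(2,6)$, or $|\alpha|^2\leq1$ and $\fg(A)$ is $\fg(4,3)$, $\fg(8,3)$ or $\fg(3,6)$. We take these in turn.

\emph{$\fg(4,3)$ and $\fg(8,3)$.} We may assume $r(\delta)=1$. No short even root $\sigma$ has degree $0$ or $2$, since otherwise $\sigma\pm\delta\in\Delta_1$ would be too long. So the short even roots in $\Delta_1$ are pairwise orthogonal, and there are $n-1$ of them because $\Delta_1$ spans. In $C_3$ there are no three pairwise orthogonal short roots. In $F_4$, four such roots $\sigma_j$ give the short root $\frac12(\sigma_1+\sigma_2-\sigma_3-\sigma_4)$ of degree $0$. Both cases are impossible.

\emph{$\fg(3,6)$.} We may assume $r(\e_1)=1$ and $0\leq r(\e_2)\leq r(\e_3)\leq r(\e_4)$. Since $\Delta_1$ spans and consists of roots $\e_a$ and $\pm\e_a\pm\e_b$, the values $r(\e_a)$ fill an interval of integers. Hence two of $r(\e_2),r(\e_3),r(\e_4)$ differ by $0$ or $2$. Then $\Delta_1$ contains a root $\pm\e_1+\e_a-\e_b$, which is too long.

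\emph{$\mf{ab}(3)$.} Let $\alpha=({+}{+}{+}{+})$. The roots named in (M1) span a hyperplane unless $r$ vanishes on $R=A_2$. So all $r(\e_a)$ equal one integer $x$, and $3x+r(\delta)=2$. As $\Delta_0$ has rank $3$, the pair $(x,r(\delta))$ is $(1,-1)$ or $(0,2)$. In the first case $-\delta\in\Delta_1$ is longer than $\alpha$. The second case is excluded by Lemma \ref{spin}.

\emph{$\fg(2,6)$.} All roots in $\Delta_1$ are odd, so all roots in $\Delta_0$ are even. As $\Delta_0$ has rank $4$, the function $r$ takes two values on the $\e_a$. Multiplicities $4,2$ give an odd root of degree $0$. Multiplicities $3,3$ give $r(\e_a)=\pm1$; then $r$ is non-zero on both components of $R=A_2^2$, and the roots in (M1) span a hyperplane. So the multiplicities are $5,1$.

Thus, up to symmetry, $r$ is the grading of Proposition \ref{emb}, and the original base is the one in the theorem, with $i=5$. By (M1) for $\e_1-\e_6$ and $\e_2-\e_6$, the root $\beta$ involves only $\e_3,\e_4,\e_5$. By (M4), $\beta=\alpha_3+\alpha_4$. This weight occurs, because $P(r^5)=\fL(5|0)\neq\fg$ by Propositions \ref{Lprol} and \ref{emb}. Lemma \ref{crit} gives the last row. \qed

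\section{Proof of Theorem \ref{T3}}

\subsection{The bases and the outer derivation}
Choose a base by a generic function $t$ close to $r$, with $t(\e_1)>t(\e_2)>t(\e_3)>0$ and $t(\delta)>0$. Comparing $t(\delta)$ with the numbers $t(\pm\e_1\pm\e_2\pm\e_3)$, we find six bases. Put
$$\mu_0=-\e_1+\e_2+\e_3,\qquad\mu_1=\tfrac12(-\e_1+\e_2+3\e_3-\delta).$$
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|llll|c|}\hline
&\multicolumn{4}{c|}{\text{simple roots}}&\mu_*\\\hline
1)&\e_1-\e_2&\e_2-\e_3&\e_3&({-}{-}{-}{+})&\text{none}\\
2)&\e_1-\e_2&\e_2-\e_3&({-}{-}{+}{+})&({+}{+}{+}{-})&\mu_1\\
3)&\e_1-\e_2&\e_3&({-}{+}{-}{+})&({+}{+}{-}{-})&\mu_1\\
4)&\e_2-\e_3&({+}{-}{+}{-})&({-}{+}{+}{+})&({+}{-}{-}{+})&\mu_0\\
5)&\e_1-\e_2&\e_2-\e_3&({-}{+}{+}{+})&({-}{+}{+}{-})&\mu_0\\
6)&\e_2-\e_3&\e_3&({+}{-}{-}{+})&({+}{-}{-}{-})&\text{none}\\\hline
\end{array}
$$
Write $(s,\pm)$ for $s\pm\frac12\delta$, where $s=\frac12(\pm\e_1\pm\e_2\pm\e_3)$.

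In base 5) the two odd simple roots differ by $\delta$. They have the same coroot, and take the same values on $\fh\cap\fg'$. So $GL(2)$ acts on the corresponding generators, preserving the Chevalley relations, and hence acts on the simple superalgebra $\fg'$; cf.\ \cite{BGLL}. This gives a derivation $x_\delta$ of weight $\delta$. It annihilates the even root vectors, and so maps each $\fg_{(s,-)}$ onto $\fg_{(s,+)}$. If $d>0$, it is an element of $P(r)$.

Every cocycle $c$ of weight $\delta$ is a multiple of $[\cdot,x_\delta]$. Indeed, $c$ vanishes on all $f_\rho$ except those with $\rho=(s,+)$, so it commutes with the even $f_\rho$. These carry each $f_{(s,+)}$ to $f_{({+}{+}{+}{+})}$. So the ratio of $c$ to $[\cdot,x_\delta]$ on $f_{(s,+)}$ does not depend on $s$.

\subsection{The weights of cocycles}
\begin{Lemma}\label{33}
For each of the six bases, $\Lambda\subset\{\pm\delta,\mu_*\}$.
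\end{Lemma}

\begin{proof}
Let $c$ be a non-trivial cocycle of weight $\mu\in\Lambda$.

\emph{a) Suppose $\mu=2s$ and $c(f_\alpha)\neq0$ for a simple root $\alpha=(s,\pm)$.} Assume first that $s$ contains $+\frac12\e_1$. Put $\rho=\e_1$ if $s$ contains $+\frac12\e_2$, and $\rho=\e_1-\e_2$ otherwise. We claim that $c(f_\rho)=0$. If $\mu\neq\e_1-\e_2-\e_3$, then $\mu-\rho$ is a positive even root, and \eqref{I3} applies. If $\mu=\e_1-\e_2-\e_3$, then $c(f_\rho)\in\K f_{\e_3}$, and \eqref{I2} with $\tau=\e_2-\e_3$ applies.

Since $\alpha+\rho\notin\Delta$, \eqref{I1} now gives $[f_\rho,c(f_\alpha)]=0$. This is false, because $(s,\mp)-\rho$ is a root. So $s$ contains $-\frac12\e_1$. Then $2s\in-Q_+$ unless $2s=\mu_0$. Hence $\mu=\mu_0$, and $\alpha$ is simple only in bases 4) and 5).

By Proposition \ref{pos}, it remains to treat mixed weights $\alpha_i-\beta$. Long even roots $\alpha_i$ are excluded by (M1) and Lemmas \ref{span} and \ref{cor}.

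\emph{b) Let $\alpha_i$ be odd.} If $r^i\neq0$ on $R=A_2$, then (M1) gives $h_\beta\in\K h_{\alpha_i}$. By Lemma \ref{cor}, either $\mu=\pm\delta$ or we are in case a).

If $r^i=0$ on $R$, then $\alpha_i$ is the last root of base 1) or 2). Base 1) is excluded by Lemma \ref{spin}. In base 2), (M4) leaves $\beta=\e_1-\e_3$ and $\beta=({+}{-}{-}{+})$. The latter has $\alpha_i(h_\beta)\neq0$, contrary to (M1). So $\mu=\mu_1$.

\emph{c) Let $\alpha_i=\e_3$.} In base 6), (M1) gives $(\e_1\pm\e_2)(h_\beta)=0$, which is impossible. In bases 1) and 3), it gives $(\e_1+\e_2)(h_\beta)=0$. So $\beta=\e_1-\e_2$ or, in base 3), $\beta$ is $({-}{+}{-}{+})$ or $({+}{-}{-}{+})$. The first is excluded by (M3) with $\tau=({-}{+}{-}{+})$, and the second by (M4) with $j=1$. The third gives $\mu=\mu_1$.
\end{proof}

Expanding $\mu_*$ in simple roots, we find that the gradings with $d\geq0$ and $r(\mu_*)>0$ are the following, in the order of the table:
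\begin{center}
base 2): $(0,0,*,1)$;\quad base 3): $(0,1,0,*)$;\\
base 4): $(*,*,1,0)$;\quad base 5): $(*,*,1,*)$.
\end{center}
These are exactly the nine gradings of the theorem. Each of them occurs for base 2) or base 5).

\subsection{The nine gradings}
Let $r^\circ=(1,1,1;1)$, which is a simplest grading for both of these bases. By Propositions \ref{Lprol} and \ref{emb}, $P(r^\circ)=\fL(3|1)$. If $d>0$, then $\Lambda(r)=\Lambda(r^\circ)$ by Lemma \ref{33}, and so $P(r)=\fL(3|1)$.

Let $d=0$. Then $\Lambda(r)\subset\Lambda(r^\circ)$, so $P(r)\subset\fL(3|1)$, and $\delta$ is not a weight of $P(r)$. For unbounded $\uN$ we have $Z^2=B^2\oplus\K\xi\,d\xi^2$. So the weight spaces of weight $\neq\delta$ form the subalgebra $L=\{D\mid\Div D\in\K\}\oplus\Pi B^2$ of codimension $1$, and $P(r)\subset L$. The invariants of $L/\fg$ have weight $\mu_0$. Lemma \ref{crit}\,b) gives $L\subset P(r)$.

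\subsection{The other gradings}
If $d=0$, then $\Lambda(r)=\emptyset$ and $P(r)=\fg$. Let $d>0$, and put $\hat\fg=\fg\oplus\K x_\delta$. Suppose $v\in P(r)\setminus\hat\fg$ has weight $\mu$ and $[\fn,v]\subset\hat\fg$.

If $[\fn,v]\subset\fg$, then $\mu=\delta$ by Lemma \ref{33}. So $v\in\K x_\delta$, a contradiction. Otherwise we may assume that $c(f_i)=x_\delta$ and $\mu=\alpha_i+\delta$ for some $i$. There are four possibilities.

If $\alpha_i$ is long and even, take $\rho=({+}{+}{+}{+})$. Then $c(f_\rho)=0$ and $[f_\rho,f_i]=0$. By \eqref{I1}, $[f_\rho,x_\delta]=0$, which is false.

If $\alpha_i=\e_3$, take $\tau=({+}{+}{-}{+})$. Then $c(f_\tau)=0$, and \eqref{I2} gives $[f_i,[f_\tau,x_\delta]]=0$, which is false.

If $\alpha_i=(s,+)$, then $[f_i,f_i]=0$ gives $[f_i,x_\delta]=0$, which is false.

If $\alpha_i=(s,-)$, then $\mu=(s,+)$ is a positive root. As in Step 1 of Proposition \ref{pos}, $h=c(f_\mu)$ is annihilated by $\mu$ and by $A_2\subset O(\mu)$. Since $p=3$, the span of this $A_2$ contains $s$. Hence $\alpha_i(h)=0$. Now \eqref{I1} for $[f_\mu,f_i]=0$ gives $[f_\mu,x_\delta]=0$, which is false.

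Hence $P(r)=\hat\fg$. \qed

\begin{thebibliography}{BGLL}\small
\bibitem[APS]{APS} Angiono I., Plavnik J., Sanmarco G., Semisimplification of contragredient Lie algebras. arXiv:2309.12451.
\bibitem[BGP]{BGP} Benkart G., Gregory T., Premet A., The recognition theorem for graded Lie algebras in prime characteristic. Mem. Amer. Math. Soc. 197 (2009).
\bibitem[BGL1]{BGL1} Bouarroudj S., Grozman P., Leites D., New simple modular Lie superalgebras as generalized prolongs. arXiv:0704.0130.
\bibitem[BGL2]{BGL2} Bouarroudj S., Grozman P., Leites D., Classification of finite dimensional modular Lie superalgebras with indecomposable Cartan matrix. SIGMA 5 (2009), 060.
\bibitem[BGLL]{BGLL} Bouarroudj S., Grozman P., Lebedev A., Leites D., Derivations and central extensions of symmetric modular Lie algebras and superalgebras. SIGMA 19 (2023), 032.
\bibitem[BLLS]{BLLS} Bouarroudj S., Leites D., Lozhechnyk A., Shang J., The roots of exceptional modular Lie superalgebras with Cartan matrix. arXiv:1904.09578.
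\bibitem[CK]{CK} Cheng S.-J., Kac V., Structure of some $\Z$-graded Lie superalgebras of vector fields. Transform. Groups 4 (1999), 219--272; errata, 9 (2004), 399--400.
\bibitem[CE]{CE} Cunha I., Elduque A., An extended Freudenthal magic square in characteristic 3. arXiv:math/0605379.
\bibitem[El]{El} Elduque A., Models of some simple modular Lie superalgebras. arXiv:0805.1304.
\bibitem[EKT]{EKT} Escofet A., Kruglikov B., The D., Geometric realizations of the Lie superalgebra $D(2,1;a)$. arXiv:2507.03418.
\bibitem[GL]{GL} Grozman P., Leites D., Structures of $G(2)$ type and non-integrable distributions in characteristic $p$. arXiv:math/0509400.
\bibitem[K1]{K1} Kac V., Lie superalgebras. Adv. Math. 26 (1977), 8--96.
\bibitem[K2]{K2} Kac V., Classification of infinite-dimensional simple linearly compact Lie superalgebras. Adv. Math. 139 (1998), 1--55.
\bibitem[Kan]{Kan} Kannan A., New constructions of exceptional simple Lie superalgebras with integer Cartan matrix in characteristics 3 and 5 via tensor categories. arXiv:2108.05847.
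\bibitem[LS]{LS} Leites D., Shchepochkina I., Maximal graded subalgebras of simple vectorial Lie superalgebras with polynomial coefficients. arXiv:2610.03340.
\bibitem[Sh]{Sh} Shchepochkina I., The five exceptional simple Lie superalgebras of vector fields and their fourteen regradings. Represent. Theory 3 (1999), 373--415.
\bibitem[Sk]{Sk} Skryabin S., New series of simple Lie algebras of characteristic 3. Russian Acad. Sci. Sb. Math. 76 (1993), 389--406.
\bibitem[Sm]{Sm} Smet M., Semisimplifying Frank Lie algebras. arXiv:2602.15577.
\bibitem[Y]{Y} Yamaguchi K., Differential systems associated with simple graded Lie algebras. Adv. Stud. Pure Math. 22 (1993), 413--494.
\end{thebibliography}

\end{document}
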